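\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Critical periods and Newton polytopes]
{A quartic lower bound for the number of critical periods of a polynomial center through Newton polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $k\geq1$ there is a planar polynomial vector field of degree at most $30k+9$ with a non degenerate center whose period function has at least $32k^{4}$ critical points. The lower bounds previously known to us are quadratic in the degree, and Gasull asked whether the order $n^{2}\log n$ can be reached in degree $n$. The oscillations are produced by the principal parts of a Newton polytope. We also show that limit cycles can be converted into critical periods, so that a polynomial bound for the number of critical periods would give a polynomial bound for the Hilbert numbers.
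\end{abstract}

\maketitle

\section{Introduction and statement of the problem}

The critical points of the period function play, for centers, the role that limit cycles play in Hilbert's 16th problem. Chicone and Jacobs \cite{ChiconeJacobs} studied their bifurcation from a center, and Chicone and Dumortier \cite{ChiconeDumortier} studied their finiteness. Denote by $\mathcal{T}(n)$ the supremum of the number of critical periods of planar polynomial vector fields of degree at most $n$. Cima, Gasull and da Silva \cite{CimaGasullSilva} gave lower bounds for $\mathcal{T}(n)$ that are linear in $n$. Gasull, Liu and Yang \cite{GasullLiuYang} reached $n^{2}/4+O(n)$, and Cen \cite{Cen} reached $n^{2}/2+O(n)$. De Maesschalck and Torregrosa \cite{DeMaesschalckTorregrosa} obtained $n^{2}+O(n)$, which is the best bound we know of.

Much faster growth is known for the Hilbert number $\mathcal{H}(n)$, the supremum of the number of limit cycles in degree at most $n$. The bound of order $n^{2}\log n$ of Christopher and Lloyd \cite{ChristopherLloyd} was recently improved by Qin and Sun \cite{QinSun} and by Liu, Qin and Sun \cite{LiuQinSun}. Lundberg \cite{Lundberg} then used complex analytic methods to construct $m^{4}$ nested limit cycles in degree $12m$. In his list of open problems, Gasull \cite{Gasull} asked whether critical periods can at least match the bound of Christopher and Lloyd:
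\begin{center}
\emph{Is there $C>0$ such that $\mathcal{T}(n)\geq Cn^{2}\log n$?}
\end{center}
Results on limit cycles do not apply directly to this question. All the orbits under study must remain closed. Moreover, time matters, so the denominators of a rational vector field cannot be cleared without changing the period function.

This paper has two results. Theorem \ref{thm-A} answers the question affirmatively, with $n^{4}$ in place of $n^{2}\log n$, and with all the critical periods in the period annulus of one non degenerate center. Theorem \ref{thm-B} states that
$$\mathcal{T}(8n+25)\geq \frac{\mathcal{H}(n)}{2n^{3}}-1.$$
Hence any polynomial upper bound for $\mathcal{T}$ would answer Smale's question \cite{Smale} on a polynomial upper bound for $\mathcal{H}$.

We use the classical Newton--Puiseux principle, which resembles the one used by Dalbelo, Oliveira and Perez \cite{DalbeloOliveiraPerez} at infinity, and earlier by Brunella and Miari \cite{BrunellaMiari} at a singular point. In the monomial chart attached to a segment of a Newton polytope, a non degenerate principal part decides the behavior, and the other monomials are negligible. We apply it to a family of polynomials in which one segment at a time carries a pair of non real roots. For limit cycles, the exponent four and the use of complex analysis to reach it are due to Lundberg. We prove in full the count of fixed points that we need (Proposition \ref{prop-map}), but we claim no priority for a count of this kind. The new step is Proposition \ref{prop-center}, which turns the displacement function of a transition map into a period function. It uses two familiar devices: closing orbits by a reflection, as in \cite{ChristopherLloyd}, and changing the period by a polynomial rescaling of time, as in \cite{GasullLiuYang}.

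Section \ref{sec-basic} contains the basic notions and an example. In Section \ref{sec-centers} we construct the center adapted to a transition map. Theorem \ref{thm-A} is proved in Section \ref{sec-main}, and Theorem \ref{thm-B} in Subsection \ref{subsec-cycles}. Section \ref{sec-final} comments on the role of the Newton polytope and on what remains open.

\section{Period functions, transition maps and Newton polytopes}\label{sec-basic}

\subsection{Critical periods and oscillations}

Consider a continuous family of periodic orbits of a polynomial vector field, parametrized by a transversal section. The \emph{period function} assigns to each orbit its minimal period, and it is analytic. A \emph{critical period} is an isolated critical point of this function. The notion does not depend on the section.

We will pass to the limit several times, and the following count is stable under all these limits.

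\begin{definition}
Let $f$ be a continuous function on a compact interval $K$. An \emph{oscillation} of $f$ is an interval $[a,c]\subset K$ containing a point $b$ such that $f(b)>\max\{f(a),f(c)\}$ or $f(b)<\min\{f(a),f(c)\}$. We write $\osc f\geq s$ if $f$ has $s$ oscillations with pairwise disjoint interiors.
\end{definition}

The following properties are immediate.
\begin{description}
\item[(O1)] If $\osc f\geq s$ and $\alpha\neq0$, then $\osc(\alpha f+\beta)\geq s$.
\item[(O2)] If $\osc f\geq s$ and $f_{r}\to f$ pointwise as $r\to0$, then $\osc f_{r}\geq s$ for small $r$. Indeed, only finitely many strict inequalities are involved.
\item[(O3)] If $f$ is analytic and $\osc f\geq s$, then $f$ has at least $s$ isolated critical points in the interior of $K$.
\item[(O4)] If $f$ has $s+1$ zeros and does not vanish identically between any two consecutive ones, then $\osc f\geq s$.
\end{description}

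\subsection{Transition maps}

A real polynomial in $(\theta,u)$ has \emph{bidegree at most $(L,d)$} if its degree is at most $L$ in $\theta$ and at most $d$ in $u$.

\begin{definition}
Let $A,B\in\R[\theta,u]$ and let $K$ be a compact interval. The system $\dot\theta=A$, $\dot u=B$ has a \emph{transition map $\Phi$ on $K$} if, for each $u\in K$, the orbit starting at $(-1,u)$ stays in the strip $|\theta|<1$ until it reaches the point $(1,\Phi(u))$, and $A>0$ at both end points.
\end{definition}

The function $A$ is allowed to change sign inside the strip.

\subsection{Newton polytope and principal parts}

Let $\Pi(z,q)=\sum a_{i,e}z^{i}q^{e}$ be a real polynomial of degree $N$ in $z$, not divisible by $z$. Its \emph{Newton polytope} is the convex hull of the points $(i,e)$ with $a_{i,e}\neq0$. The \emph{lower boundary} of the polytope is the graph of a convex function on $[0,N]$. The \emph{principal part} of a segment $\gamma$ of the lower boundary is
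$$\Pi_{\gamma}(\zeta)=\sum_{(i,e)\in\gamma}a_{i,e}\zeta^{i}.$$
We call $\Pi$ \emph{non degenerate} if the non zero roots of every $\Pi_{\gamma}$ are simple. The next lemma is the classical Newton--Puiseux argument.

\begin{lemma}\label{lemma-newton}
Let $\Pi$ be non degenerate. Let $\gamma$ be a segment of the lower boundary, contained in the line $e=si+b$, and let $\zeta_{0}\neq0$ be a root of $\Pi_{\gamma}$. For small $q>0$, the polynomial $\Pi(\cdot,q)$ has a simple root $z_{0}$ with
$$z_{0}=q^{-s}\big(\zeta_{0}+o(1)\big),\qquad \frac{\partial\Pi}{\partial z}(z_{0},q)=q^{b+s}\big(\Pi_{\gamma}'(\zeta_{0})+o(1)\big).$$
It is real if and only if $\zeta_{0}$ is real. All the roots of $\Pi(\cdot,q)$ are obtained in this way.
\end{lemma}

\begin{proof}
In the chart $z=q^{-s}\zeta$, the polynomials $q^{-b}\Pi(q^{-s}\zeta,q)$ converge coefficientwise to $\Pi_{\gamma}$ as $q\to0$. So they have exactly one root near $\zeta_{0}$, and the two formulas follow. If $\zeta_{0}$ is real, this root equals its conjugate by uniqueness. If $\zeta_{0}$ is not real, neither is the root. Different segments have different slopes and therefore give different roots. The number of roots found is the sum of the widths of the segments, which is $N$.
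\end{proof}

\subsection{An example}\label{subsec-example}

For $N\geq4$ put $c_{i}=(-1)^{\lfloor i/2\rfloor}$, so that $c_{i+1}=-c_{i-1}$, and define
\begin{equation}\label{eq-family}
\Pi_{N}(z,u)=\sum_{i=0}^{N}c_{i}\,(u-i)\,q^{i^{2}}z^{i}.
\end{equation}
Take $N=4$ and $u=3+qt$. Then
$$\Pi_{4}=(3+qt)+(2+qt)qz-(1+qt)q^{4}z^{2}-tq^{10}z^{3}-(1-qt)q^{16}z^{4}.$$
The vertices of the lower boundary are $(0,0)$, $(1,1)$, $(2,4)$ and $(4,16)$. The principal parts are
$$3+2\zeta,\qquad \zeta(2-\zeta),\qquad -\zeta^{2}(1+t\zeta+\zeta^{2}).$$
The first two give real roots. For $t=-2\cos\varphi$ with $0<\varphi<\pi$, the third gives two roots close to $q^{-6}e^{\pm i\varphi}$. Thus, while $u$ crosses a short interval around $3$, one root describes almost a half circle in the upper half plane. In Section \ref{sec-main} the same happens near each of the integers $2,\dots,N-1$.

\section{Centers adapted to a transition map}\label{sec-centers}

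Fix an integer $k\geq1$ and put
$$V(x)=\frac{x^{2}+x^{2k}}{2},\qquad F(x,y)=y^{2}+V(x),\qquad \Gamma=\{F=1\}.$$
The oval $\Gamma$ meets the $x$-axis at $(\pm1,0)$, and $V'(\pm1)=\pm(k+1)$. We will place the strip $|\theta|\leq1$ in a thin neighbourhood of the upper half of $\Gamma$. The following lemma keeps the degree low.

\begin{lemma}\label{lemma-lift}
For every $a\in\R[x]$ of degree at most $m$ there is $\tilde a\in\R[x,y^{2}]$, of total degree at most $2k-1+m/k$ in $(x,y)$, such that $F-1$ divides $\tilde a-a$.
\end{lemma}

\begin{proof}
Repeated division by $V$ gives $a=\sum_{b\leq m/2k}r_{b}(x)V^{b}$ with $\deg r_{b}\leq2k-1$. Take $\tilde a=\sum r_{b}(x)(1-y^{2})^{b}$, and note that $V-(1-y^{2})=F-1$.
\end{proof}

\begin{proposition}\label{prop-center}
Let $A,B$ have bidegree at most $(L,d)$. Suppose that $\dot\theta=A$, $\dot u=B$ has a transition map $\Phi$ on $K$ with $\osc(\Phi-\id)\geq s$. For every $k\geq1$ there is a polynomial vector field $X$ of degree at most
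\begin{equation}\label{eq-degree}
2k(d+5)+\frac{L+2}{k}+1
\end{equation}
such that the following hold.
\begin{description}
\item[(a)] $X$ has a continuous family of periodic orbits with at least $s$ critical periods.
\item[(b)] If $A>0$ on $[-1,1]\times\R$, then this family is contained in the period annulus of a non degenerate center.
\end{description}
\end{proposition}

\begin{proof}
We choose four small positive parameters $\mu,\varepsilon,\sigma,\delta$, in this order.

\textbf{Step (1): Constant speed on the boundary of the strip.} Put
$$A_{\mu}=\mu+(1-\theta^{2})A,\qquad B_{\mu}=(1-\theta^{2})B.$$
These polynomials have bidegree at most $(L+2,d)$, and $A_{\mu}(\pm1,u)=\mu$. In the open strip, $(A_{\mu},B_{\mu})$ has the same orbits as $\big(A+\mu/(1-\theta^{2}),B\big)$.

The arcs that define $\Phi$ form a compact family. Hence there is $\beta>0$ such that each of them meets the bands $1-\beta\leq|\theta|\leq1$ only in an initial and a final piece, and $A>0$ near these pieces. There the new orbits solve
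$$\frac{du}{d\theta}=\frac{B}{A+\mu/(1-\theta^{2})}.$$
The right hand side is bounded and Lipschitz in $u$, uniformly in $\mu$. It tends to $B/A$ for $|\theta|<1$. By Gronwall's inequality, the passages through the two bands converge uniformly to the original ones. Between the bands the vector fields converge in the $C^{1}$ topology, and the arcs cross the lines $|\theta|=1-\beta$ transversally. So for small $\mu$ the system $(A_{\mu},B_{\mu})$ has a transition map $\Phi_{\mu}$ on $K$, and $\Phi_{\mu}\to\Phi$. By (O2) we can fix $\mu$ with $\osc(\Phi_{\mu}-\id)\geq s$.

\textbf{Step (2): Closed orbits on a cylinder.} On $\Gamma\times\R$, with coordinates $((x,y),u)$, consider the vector field
$$Y_{0}:\qquad \dot x=yA_{\mu}(x,u),\qquad \dot y=-\tfrac12V'(x)A_{\mu}(x,u),\qquad \dot u=yB_{\mu}(x,u).$$
It is tangent to the cylinder and reversible with respect to $y\mapsto-y$. It is transversal to the two lines $y=0$, on which
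$$|\dot y|=c:=\frac{\mu(k+1)}{2}.$$
In the half cylinder $y>0$, the pair $(x,u)$ follows the orbits of $(A_{\mu},B_{\mu})$, with time rescaled by $y$. Therefore the orbit starting at $((-1,0),u_{0})$, with $u_{0}\in K$, stays in $y>0$ until it reaches $((1,0),u_{1})$, where $u_{1}=\Phi_{\mu}(u_{0})$. By reversibility this orbit is closed.

\textbf{Step (3): Reading the displacement in the period.} Define
$$g=1+\varepsilon xu+\varepsilon^{2}u^{2},\qquad E=(\sigma^{2}+y^{2})\,g.$$
Both functions are positive for $|x|<2$. The values of $1/g$ at the two ends of the half orbit add up to
\begin{equation*}
\begin{split}
S(u_{0})&=\frac{1}{1-\varepsilon u_{0}+\varepsilon^{2}u_{0}^{2}}+\frac{1}{1+\varepsilon u_{1}+\varepsilon^{2}u_{1}^{2}}\\
&=2-\varepsilon\big(\Phi_{\mu}(u_{0})-u_{0}\big)+O(\varepsilon^{2}).
\end{split}
\end{equation*}
By (O1) and (O2) we can fix $\varepsilon$ with $\osc S\geq s$.

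Let $t\in[0,t_{1}]$ be the time of $Y_{0}$ along the half orbit. The period of the same orbit for the field $EY_{0}$ is
$$T_{0}(u_{0})=2\int_{0}^{t_{1}}\frac{dt}{(\sigma^{2}+y(t)^{2})\,g(t)}.$$
The function $y(t)$ is positive on $(0,t_{1})$. It has simple zeros at both ends, with slopes $\pm c$. Hence, as $\sigma\to0$, the measure $\sigma\,dt/(\sigma^{2}+y(t)^{2})$ tends to a mass $\pi/(2c)$ at each end. This gives
$$\lim_{\sigma\to0}\sigma T_{0}(u_{0})=\frac{\pi}{c}\,S(u_{0}),$$
and we can fix $\sigma$ with $\osc T_{0}\geq s$.

\textbf{Step (4): The planar vector field.} From now on $u$ denotes the polynomial
$$u=\frac{F(x,y)-1}{\delta}.$$
Write $A_{\mu}=\sum a_{i}(\theta)u^{i}$ and $B_{\mu}=\sum b_{i}(\theta)u^{i}$. With the notation of Lemma \ref{lemma-lift}, put
$$\tilde A=\sum\tilde a_{i}(x,y)u^{i},\qquad \tilde B=\sum\tilde b_{i}(x,y)u^{i},\qquad G=\tilde A+\sqrt{\delta}\,(1+u^{r}),$$
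where $r$ is the even number in $\{d+1,d+2\}$. Define $X=EY$, where
\begin{equation}\label{eq-field}
Y:\qquad \dot x=yG,\qquad \dot y=-\tfrac12V'(x)\,G+\tfrac12\delta F\tilde B.
\end{equation}
The polynomials $E,F,G,\tilde B$ are even in $y$, so $X$ is reversible with respect to $y\mapsto-y$. Along $Y$ we have
\begin{equation}\label{eq-F-dot}
\dot F=\delta yF\tilde B,\qquad \dot u=yF\tilde B.
\end{equation}

Put $\ell=(L+2)/k$. The polynomials $\tilde A$ and $\tilde B$ have degree at most $2k(d+1)+\ell-1$. So $G$ and $F\tilde B$ have degree at most $2k(d+2)+\ell$, and $\deg Y\leq2k(d+3)+\ell-1$. Since $\deg E\leq4k+2$, the bound \eqref{eq-degree} follows.

The function $F$ has positive derivative along every ray from the origin. Let $p:\R^{2}\setminus\{0\}\to\Gamma$ be the radial projection. Then $(p,u)$ are coordinates on $\R^{2}\setminus\{0\}$, in which the $x$-axis corresponds to $p=(\pm1,0)$. Let $\delta\to0$ with $(p,u)$ in a compact subset of $\Gamma\times\R$. Then
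$$(x,y)\to p,\qquad F\to1,\qquad G\to A_{\mu}(x,u),\qquad \tilde B\to B_{\mu}(x,u),$$
together with their derivatives in $(p,u)$. The differential of $p$ is the identity on vectors tangent to $\Gamma$. It follows from \eqref{eq-field} and \eqref{eq-F-dot} that $X$ converges to $EY_{0}$ in the $C^{1}$ topology on compact sets.

The half orbits of Step (2) form a compact family and meet $y=0$ transversally. Hence, for small $\delta$ and all $u_{0}\in K$, the orbit of $X$ through $(p,u)=((-1,0),u_{0})$ stays in $y>0$ until it meets the positive $x$-axis. By reversibility it is closed, and different values of $u_{0}$ give different orbits. Its period $T_{\delta}(u_{0})$ tends to $T_{0}(u_{0})$. By (O2) and (O3), $T_{\delta}$ has at least $s$ isolated critical points for small $\delta$. This proves (a).

\textbf{Step (5): The center.} Suppose that $A>0$ on $[-1,1]\times\R$. We work in the compact convex set $\Omega=\{F\leq2\}$. There $|x|\leq\sqrt2$ and $E>0$, so it suffices to study $Y$. Below, $C$ denotes constants independent of $\delta$.

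The differences $\tilde a_{i}-a_{i}$ are divisible by $F-1=\delta u$. So on $\Omega$ we have
$$|\tilde A-A_{\mu}(x,u)|\leq C\delta(1+u^{r}).$$
If $|x|\leq1$, then $A_{\mu}(x,u)>0$. If $|x|>1$, then $0<x^{2}-1\leq V-1\leq\delta u$, and therefore $A_{\mu}(x,u)\geq-C\delta(1+u^{r})$. In both cases, for small $\delta$,
$$G\geq\tfrac12\sqrt{\delta}\,(1+u^{r})>0.$$
We also have $|\tilde B|\leq C(1+u^{r})$. Thus $\rho=\delta\tilde B/G$ satisfies $|\rho|\leq C\sqrt{\delta}$ on $\Omega$, and $Y/G$ is the system
$$\dot x=y,\qquad \dot y=-\tfrac12V'(x)+\tfrac12F\rho.$$
Since $xV'(x)\geq2V(x)$, for small $\delta$ the component $\dot y$ has the sign of $-x$ at the points of the $x$-axis in $\Omega$. So the origin is the only singular point in $\Omega$. Its linear part is $\dot x=y$, $\dot y=-\frac12V''(0)x$, with $V''(0)>0$.

Consider the orbit starting at $(x_{0},0)$, with $x_{0}<0$ and $F_{0}=V(x_{0})\leq3/2$. It enters $y>0$, where $x$ increases and $d(\log F)/dx=\rho$. For small $\delta$ it therefore remains in the compact set $\{3F_{0}/4\leq F\leq4F_{0}/3\}\subset\Omega\setminus\{0\}$ as long as $y>0$. Suppose that it never returns to the $x$-axis. Then its $\omega$-limit set lies on a vertical line. Being invariant, this set lies in $y=0$ and consists of singular points, which is impossible. So the orbit returns, and it is closed by reversibility.

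Hence the origin is a non degenerate center, and all these orbits belong to its period annulus. For small $\delta$ they include the orbits of Step (4). This proves (b).
\end{proof}

\section{Proof of the main Theorem}\label{sec-main}

It remains to find a transition map with many oscillations. We use the family \eqref{eq-family}. An integral along a line slightly above the real axis does not see the real roots, and so it isolates the one segment of the polytope that carries non real roots.

\begin{proposition}\label{prop-map}
For every $N\geq4$ there are polynomials $A,B$ of bidegree at most $(2N,2)$, with $A>0$ on $\R^{2}$, whose transition map $\Phi$ is defined on $[0,N]$ and satisfies
$$\osc(\Phi-\id)\geq\frac{(N-2)(N-3)}{2}-1.$$
\end{proposition}

\begin{proof}
For $2\leq j\leq N-1$ and $1\leq l\leq j-1$ define
$$\varphi_{j,l}=\frac{(2l-1)\pi}{2(j-1)}\in(0,\pi),\qquad u_{j,l}=j-2q\,c_{j-1}c_{j}\cos\varphi_{j,l}.$$
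We call the finitely many numbers $u_{j,l}$ \emph{sample points}. For $q<1/4$ they satisfy $|u_{j,l}-j|<1/2$. For fixed $j$ they are strictly monotone in $l$.

\textbf{Step (1): The roots.} Fix $j$ and $l$, write $\varphi=\varphi_{j,l}$, and regard $\Pi_{N}(z,u_{j,l})$ as a polynomial in $(z,q)$. For $i\neq j$, the lowest term of the coefficient of $z^{i}$ is $c_{i}(j-i)q^{i^{2}}$. The coefficient of $z^{j}$ is $-2c_{j-1}q^{j^{2}+1}\cos\varphi$. So the vertices of the lower boundary are the points $(i,i^{2})$ with $i\neq j$.

One segment $\gamma$ joins the vertices with $i=j-1$ and $i=j+1$. It lies on the line $e=2ji+1-j^{2}$, and its midpoint is $(j,j^{2}+1)$. Since $c_{j+1}=-c_{j-1}$, its principal part is
$$\Pi_{\gamma}(\zeta)=c_{j-1}\zeta^{j-1}\big(1-2\zeta\cos\varphi+\zeta^{2}\big).$$
All the other segments have width one, so each of them has exactly one non zero root, which is real.

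By Lemma \ref{lemma-newton}, for small $q$ the polynomial $\Pi_{N}(\cdot,u_{j,l})$ has exactly one root $z_{j,l}$ in the open upper half plane. This root is simple, and
\begin{equation}\label{eq-derivative}
\frac{\partial\Pi_{N}}{\partial z}(z_{j,l},u_{j,l})=q^{1+2j-j^{2}}\Big(2i\,c_{j-1}e^{i(j-1)\varphi}\sin\varphi+o(1)\Big)\qquad(q\to0).
\end{equation}

\textbf{Step (2): The integral.} For small $q$, choose $\eta>0$ smaller than all the numbers $\Im z_{j,l}$. At a sample point $u$, define
$$M(u)=\Im\int_{-\infty}^{\infty}\frac{dx}{\Pi_{N}(x+i\eta,u)}.$$
The denominator has degree $N\geq2$ and does not vanish on the line of integration. By the residue theorem the integral equals $2\pi i\big/\frac{\partial\Pi_{N}}{\partial z}(z_{j,l},u_{j,l})$. Using \eqref{eq-derivative} and $\sin\big((j-1)\varphi_{j,l}\big)=(-1)^{l-1}$, we obtain
$$M(u_{j,l})=\pi c_{j-1}\,q^{j^{2}-2j-1}\left(\frac{(-1)^{l}}{\sin\varphi_{j,l}}+o(1)\right).$$
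Fix $q$ so small that these formulas determine the sign of $M$ at all the sample points, and then fix $\eta$. For each $j$ the sign changes $j-2$ times. So along the sample points, taken in increasing order, the number of sign changes of $M$ is at least
$$\sum_{j=2}^{N-1}(j-2)=\frac{(N-2)(N-3)}{2}.$$

\textbf{Step (3): The transition map.} For positive $R,\tau,\kappa$ put
$$A=\big|\Pi_{N}(R\theta+i\eta,u)\big|^{2}+\tau,\qquad B=-\kappa R\,\Im\Pi_{N}(R\theta+i\eta,u).$$
These are real polynomials of bidegree at most $(2N,2)$. We have $A>0$ and $|B/A|\leq\kappa R/(2\sqrt{\tau})$, so the transition map $\Phi$ is defined for all $u$. As $\kappa\to0$,
$$\frac{\Phi(u)-u}{\kappa}\longrightarrow\int_{-R}^{R}\frac{-\Im\Pi_{N}(x+i\eta,u)}{|\Pi_{N}(x+i\eta,u)|^{2}+\tau}\,dx.$$
At each sample point the right hand side tends to $M(u)$ if we let $\tau\to0$ and then $R\to\infty$. Choose $R$ large, then $\tau$ small, then $\kappa$ small. Then $\Phi-\id$ has the sign of $M$ at every sample point.

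Thus $\Phi-\id$ has at least $(N-2)(N-3)/2$ zeros in $[0,N]$, separated by points where it does not vanish. The conclusion follows from (O4).
\end{proof}

\begin{mtheorem}\label{thm-A}
For every $k\geq1$ there is a planar polynomial vector field of degree at most $30k+9$ with a non degenerate center whose period annulus contains at least $32k^{4}$ critical periods. In particular,
$$\liminf_{n\to\infty}\frac{\mathcal{T}(n)}{n^{4}}\geq\frac{32}{30^{4}}.$$
\end{mtheorem}

\begin{proof}
Apply Proposition \ref{prop-map} with $N=8k^{2}+3$. The resulting transition map satisfies
$$\osc(\Phi-\id)\geq4k^{2}(8k^{2}+1)-1\geq32k^{4}.$$
Now apply Proposition \ref{prop-center} with $d=2$ and $L=2N$. Since $A>0$, item (b) holds. The degree is at most
$$14k+\frac{16k^{2}+8}{k}+1\leq30k+9.$$
The last assertion follows because $\mathcal{T}$ is non decreasing.
\end{proof}

\subsection{Limit cycles and critical periods}\label{subsec-cycles}

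Proposition \ref{prop-center}(a) does not require $A$ to be positive in the whole strip. This allows us to apply it to the return map of an arbitrary polynomial vector field. No hyperbolicity is assumed.

\begin{mtheorem}\label{thm-B}
Let $X$ be a planar polynomial vector field of degree at most $n$, with $n\geq1$.
\begin{description}
\item[(a)] If $X$ has $s$ nested limit cycles with no singular point between them, then $\mathcal{T}(8n+25)\geq s/n-1$.
\item[(b)] If $X$ has $s$ limit cycles, then $\mathcal{T}(8n+25)\geq s/(2n^{3})-1$.
\end{description}
Consequently, if $\mathcal{T}(n)=O(n^{a})$, then $\mathcal{H}(n)=O(n^{a+3})$.
\end{mtheorem}

\begin{proof}
We start with (a).

\textbf{Step (1): A straight transversal.} Take a line through a point inside the innermost cycle that is transversal to the $s$ cycles. The normal component of $X$ along it is a non zero polynomial of degree at most $n$. Its zeros cut the line into at most $n+1$ open intervals without contact.

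A periodic orbit meets an interval without contact at most once, and each of our cycles meets the line at least twice. So one of the intervals meets $s'\geq2s/(n+1)\geq s/n$ of the cycles. We may assume $s'\geq2$, since otherwise there is nothing to prove. After an affine change of coordinates, $X=(P,Q)$ satisfies $Q>0$ on the segment $I=[0,1]\times\{0\}$, and the $s'$ cycles cross $I$ at points $0<w_{1}<\dots<w_{s'}<1$.

The cycles through $w_{1}$ and $w_{s'}$ bound a compact invariant annulus without singular points. It meets $I$ exactly in $[w_{1},w_{s'}]$. By the Poincar\'e--Bendixson theorem, the $\omega$-limit set of any orbit in the annulus is a periodic orbit. This periodic orbit encloses a singular point, so it goes around the annulus and crosses $I$. Therefore the first return map to $I$ is defined on all of $[w_{1},w_{s'}]$. The points $w_{i}$ are isolated fixed points of this map.

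\textbf{Step (2): Opening the plane along $I$.} Identify the plane with $\C$, with coordinate $w$, and write the system as $\dot w=Z=P+iQ$. The M\"obius map $z=w/(1-w)$ sends $I$ to $[0,\infty]$. Introduce $(\theta,u)\in[-1,1]\times(0,\infty)$ by
$$z=-u\left(\frac{1+i\theta}{1-i\theta}\right)^{2},\qquad\text{so that}\qquad |z|=u,\quad \arg z=\pi+4\arctan\theta.$$
The open strip $|\theta|<1$, $u>0$ corresponds to $\C\setminus[0,\infty)$. The lines $\theta=-1$ and $\theta=1$ correspond to the upper and the lower side of $I$.

Put $\Lambda=(1-i\theta)^{2}-u(1+i\theta)^{2}$. Then $w=-u(1+i\theta)^{2}/\Lambda$, and $\Lambda\neq0$ at the points that correspond to a finite $w$. From $\dot z=(1+z)^{2}Z$ we get
$$\frac{\dot u}{u}+\frac{4i\,\dot\theta}{1+\theta^{2}}=\frac{\dot z}{z}=-\frac{\Lambda^{2}Z}{u(1+\theta^{2})^{2}}.$$
The real and imaginary parts of $|\Lambda|^{2}w$, and also $|\Lambda|^{2}$, have bidegree at most $(4,2)$. Hence $W=-\Lambda^{2}|\Lambda|^{2n}Z$ is a polynomial of bidegree at most $(4n+4,2n+2)$. After multiplication by the positive function $4u(1+\theta^{2})^{2}|\Lambda|^{2n}$, the system becomes
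$$\dot\theta=A=(1+\theta^{2})\Im W,\qquad \dot u=B=4u\Re W.$$
These polynomials have bidegree at most $(4n+6,2n+3)$. For $\theta=\pm1$ we have $-\Lambda^{2}=4(1+u)^{2}$, so $A$ has the sign of $Q$ and is positive.

It follows that $(A,B)$ has a transition map $\Phi$, which is the return map of Step (1) written in the coordinate $u=w/(1-w)$. It has $s'$ isolated fixed points, so $\osc(\Phi-\id)\geq s'-1$ by (O4). Proposition \ref{prop-center}(a) with $k=1$ gives $s'-1$ critical periods in degree at most
$$2(2n+8)+(4n+8)+1=8n+25.$$
This proves (a).

\textbf{Step (3): The general case.} Divide $P$ and $Q$ by their greatest common divisor. This divisor does not vanish on the limit cycles, so they remain limit cycles. By B\'ezout's theorem, the new field has at most $n^{2}$ singular points.

Assign to each cycle the non empty set of singular points that it encloses. Two such sets are either disjoint or contained one in the other, so fewer than $2n^{2}$ different sets occur. Cycles with the same set are nested and have no singular point between them. Hence (a) applies to at least $s/(2n^{2})$ of the cycles. This proves (b), and the last assertion follows from it.
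\end{proof}

For the nested limit cycles of \cite{Lundberg}, Theorem \ref{thm-B}(a) gives only a cubic lower bound for $\mathcal{T}$, and it does not provide a center. So Theorem \ref{thm-A} does not follow from that paper in this way.

\section{The role of the Newton polytope}\label{sec-final}

The exponent four is the product of two effects. First, the lower boundary of the Newton polytope of $\Pi_{N}$ has about $N$ vertices, and each of them can be lifted in turn by moving $u$. The segment that replaces the $j$-th vertex has a principal part divisible by $\zeta^{j-1}$, and this factor produces about $j$ sign changes. The total is of order $N^{2}$.

Second, the system in the strip has a long and thin Newton polytope, of length of order $N$ and bounded height. Lemma \ref{lemma-lift} cuts it into pieces of length $2k$ and stacks them in the direction of $y$. For $N$ of order $k^{2}$, the result fits in a triangle whose side is of order $k$.

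We do not prove any upper bound for $\mathcal{T}(n)$, and we do not claim that the exponent four is optimal. Theorem \ref{thm-B} compares $\mathcal{T}$ and $\mathcal{H}$ in one direction only, so the finiteness of $\mathcal{H}(n)$ announced in \cite{OpenAI} does not yield the finiteness of $\mathcal{T}(n)$ through it. Finally, our centers are reversible, and the construction gives no information on the corresponding problem for Hamiltonian vector fields.

\end{document}
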